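\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem*{excont}{Example 1 (continued)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ST}{\mathcal{S}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Lap}{\mathrm{Lap}}

\title{\textbf{Sharp Limits on Learning the Marginal Effects\\ of an Aggregated Treatment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a treatment is the sum of several sub-treatments, a regression on that sum can have the wrong sign even under random assignment. We determine how much data any method needs to avoid this. Let $K$ sub-treatments with values in $\{0,\dots,M\}$ be assigned by an unknown design with strict overlap. Suppose that their marginal effects share a sign and differ by a factor of at most $1+h$, and put $x=M\min\{h,1\}$. The sample size needed to learn the sign is of order $(1+\Theta(x))^{(K-1)/2}$ if the sub-treatments are observed, and of order $\exp(\Theta(xK))$ if they are not. The lower bounds hold even without noise and apply to every non-negatively weighted average of marginal effects. We also show that sign reversal can escape every diagnostic, and we give a procedure that attains the rate for observed sub-treatments. When heterogeneity is unrestricted, it is a fixed effects regression, and it is the most precise linear estimator free of negative weights.
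\end{abstract}

\section{Introduction}

Many treatment variables are totals. Hours of enrichment, years of schooling and counts of crimes each add up distinct interventions, or \emph{sub-treatments}, whose effects need not agree. Researchers who use such a variable usually hope that its coefficient is some average of the effects of adding one unit of one sub-treatment. At the very least, they expect a positive answer when all of those effects are positive.

\citet{CCCD} show that this expectation can fail under random assignment. Comparing adjacent values of the total involves \emph{incongruent} comparisons, in which some sub-treatments fall while others rise, and these can put negative weight on marginal effects. They argue that the problem worsens exponentially with the number of sub-treatments and the size of their support. They propose diagnostics and, when sub-treatments are observed, averages of congruent comparisons, which they suggest may be estimable even if each treatment cell holds few observations.

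That analysis leaves the central practical question open. The evidence for exponential growth is a count of incongruent pairs, which measures only how much room there is for trouble. It does not say whether a better estimator could avoid the trouble, whether a diagnostic would reveal it, or how much is gained by collecting sub-treatment data. This paper answers these questions with matching upper and lower bounds over all statistical procedures.

We ask as little of the researcher as possible. Assignment is random, and every congruent comparison has strict overlap. The researcher is told that all marginal effects have the same sign and lie within a factor $1+h$ of each other, and has only to report the sign. With $K$ sub-treatments taking values in $\{0,\dots,M\}$ and $x=M\min\{h,1\}$, Theorem \ref{thm:main} shows that the required sample size is of order
\[
(1+\Theta(x))^{(K-1)/2}\ \text{ with sub-treatment data},\qquad e^{\Theta(xK)}\ \text{ without it}.
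\]
The exponential cost therefore belongs to the problem itself. It arises for any fixed amount of heterogeneity, however small, and for designs arbitrarily close to perfect overlap. Equivalently, the best estimator can miss the entire range of marginal effects by about $KM/\log n$ times the width of that range, as long as $\log n$ is small relative to $K$.

Two further results concern practice. First, no diagnostic can certify a marginal interpretation at subexponential sample sizes. Data from independent fair coins with a homogeneous negative effect cannot be told apart from data in which every marginal effect is positive (Theorem \ref{thm:diag}). Second, the information that a sample does contain can be extracted by one quadratic program. With unrestricted heterogeneity, the program sorts the observations into blocks, and a regression with block fixed effects is the most precise linear estimator with no negative weights (Theorem \ref{thm:reg}).

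Our work belongs to the literature on multiple versions of treatment \citep{VH,CCCD,Tsao} and on negative weights \citep{dCDH,BBMT,GHK}, which mainly characterizes particular estimands. On the statistical side, \citet{RR} show that an unknown assignment mechanism can prevent uniformly consistent estimation, and \citet{RTLV} obtain minimax rates by perturbing the assignment mechanism and the outcome function jointly, as we do. \citet{KKO} give lower bounds for mean potential outcomes under high-dimensional treatments. The closest result is that of \citet{ZBHK}. For a binary treatment with a homogeneous effect and a covariate with $d$ categories, they find the squared-error rate $d/n^2+1/n$, so that the threshold is $\sqrt d$ observations. In their model, baseline outcomes are unrelated across categories. In ours, the bounds on marginal effects tie all cells together, overlap holds in all $K$ directions at once, and the researcher may choose any weighted average as the target. To our knowledge, no minimax result was available for this problem.

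Several tools are borrowed. The lower bounds use Laplace noise in the manner of \citet{DMNS}, the threshold decoding argument of \citet{Shannon}, and a random field of the kind studied by \citet{deHaan} and \citet{MPX}. The upper bound is a birthday argument of the type used in monotonicity testing \citep{Fischer}. The optimality argument in Section \ref{sec:reg} specializes the convex-class theory of \citet{Donoho} and \citet{AK}; see \citet{AKK} for the use of a regularized regression residual as an instrument.

Section \ref{sec:setting} sets out the model. Section \ref{sec:limits} states the main results, Section \ref{sec:alt} describes what a researcher can do, and Section \ref{sec:conc} concludes. All proofs are in the Appendix.

\section{Setting} \label{sec:setting}

This section introduces the notation, the assumptions and the two statistical tasks that we study.

\subsection{Notation and Causal Framework}

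Fix $K\ge2$ and $M\ge1$. A sub-treatment vector is a point $s\in\ST=\{0,\dots,M\}^K$, and its aggregated treatment is $D(s)=\sum_k s_k$. Let $Y(s)$ be the potential outcome and $m(s)=\E[Y(s)]$. The data come from $n$ independent and identically distributed units. Unit $i$ has vector $S_i$, total $D_i=D(S_i)$ and outcome $Y_i$. The distribution $p$ of $S$ is the \emph{design}.

\begin{assumption}[Random Assignment] \label{ass:ra}
$Y=Y(S)$, and for each $s\in\ST$, $Y(s)$ is independent of $S$ and has variance at most $\sigma^2$.
\end{assumption}

Let $1_k$ be the $k$th unit vector. Following \citet{CCCD}, we call a pair $(s,s+1_k)$ in $\ST$ \emph{congruent}. Its \emph{marginal effect} is $\Delta_km(s)=m(s+1_k)-m(s)$, which equals their $\mathrm{MATT}^+(s+1_k,s)$ under Assumption \ref{ass:ra}.

\begin{assumption}[Overlap] \label{ass:ov}
For a constant $\lambda>1$, $p$ is positive and $\lambda^{-1}\le p(s+1_k)/p(s)\le\lambda$ for every congruent pair.
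\end{assumption}

Assumption \ref{ass:ov} says that the propensity score within each congruent comparison lies between $1/(1+\lambda)$ and $\lambda/(1+\lambda)$. A \emph{model} is a distribution that satisfies both assumptions. The researcher knows $\lambda$ but not $p$.

\begin{example}
A child takes part in some of $K$ enrichment activities, so $M=1$ and $D$ counts activities. If $\lambda=1.01$, the child's chance of taking part in any one activity, given all the others, is between $49.7\%$ and $50.3\%$.
\end{example}

\subsection{Targets}

Let $\underline\tau$ and $\overline\tau$ be the smallest and largest marginal effects. A parameter is \emph{weakly causal} if it is an average of marginal effects with non-negative weights that sum to one. Every such parameter lies in $[\underline\tau,\overline\tau]$, including all the congruent averages proposed by \citet{CCCD}.

\begin{definition}[Sample Complexity]
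For $\tau>0$ and $h\in(0,\infty]$, let $\Hy_+$ be the set of models whose marginal effects all lie in $[\tau,(1+h)\tau]$, and let $\Hy_-$ be the set whose marginal effects all lie in $[-(1+h)\tau,-\tau]$. Define $n_S$ as the smallest $n$ for which some rule based on $(S_i,Y_i)_{i\le n}$ reports the correct sign with probability at least $3/4$ in every model of $\Hy_+\cup\Hy_-$. Define $n_D$ in the same way for rules based on $(D_i,Y_i)_{i\le n}$.
\end{definition}

\begin{definition}[Minimax Error]
For $H>0$, let $R_S$ be the infimum of those $r$ for which some estimator based on $(S_i,Y_i)_{i\le n}$ falls within $r$ of $[\underline\tau,\overline\tau]$ with probability at least $3/4$ in every model with $\overline\tau-\underline\tau\le H$. Define $R_D$ in the same way for estimators based on $(D_i,Y_i)_{i\le n}$.
\end{definition}

Rules may be randomized and may use every parameter of the class. Because the estimator need only approach the interval, a lower bound on $R_S$ applies to every choice of weights, even one made after seeing the data.

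\section{Limits to Estimation} \label{sec:limits}

This section gives the sample complexity of the sign, the implied estimation error, and the consequences for diagnostics.

\subsection{How Much Data Does the Sign Require?}

\begin{theorem} \label{thm:main}
There are constants $c,C>0$, depending only on $\lambda$, such that for all $K\ge2$, $M\ge1$, $\tau>0$, $\sigma\ge0$ and $h\in(0,\infty]$, with $x=M\min\{h,1\}$,
\begin{align}
c\,(1+cx)^{(K-1)/2}\ \le\ n_S\ &\le\ C\Big(1+\frac{\sigma^2}{\tau^2}\Big)(1+Cx)^{(K-1)/2}, \label{eq:nS}\\
c\,e^{cxK}\ \le\ n_D\ &\le\ C\Big(1+\frac{\sigma^2}{\tau^2}\Big)e^{CxK}. \label{eq:nD}
\end{align}
The lower bounds hold even if $Y(s)=m(s)+e$, where $e$ is independent of $S$ and has any given distribution with mean zero and variance at most $\sigma^2$. This includes $e=0$.
\end{theorem}

Hold $\sigma/\tau$ fixed. Theorem \ref{thm:main} then says that a sample polynomial in $K$ suffices if and only if $x=O(\log K/K)$. Marginal effects must thus be almost exactly homogeneous.

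The theorem also measures the value of sub-treatment data. If $x\le1$, as is always the case with binary sub-treatments, both sample complexities are of order $e^{\Theta(xK)}$. Observing $S$ can then improve only the constants. If $K$ and $h$ are fixed and the support grows, $n_D$ is exponential in $M$, whereas $n_S$ is of exact order $M^{(K-1)/2}$.

The lower bound for $n_S$ is a form of Simpson's paradox. Picture a population made up of many groups, each concentrated on its own mix of sub-treatments. Within a group, outcomes rise with $D$. Groups with higher typical totals have lower baseline outcomes. This is compatible with positive marginal effects everywhere, because any two groups differ by many substitutions, and each substitution can shift the outcome by $h\tau$. A sample with at most one unit per group sees only the sum of the two forces, which can be made to cancel. The work lies in achieving this while preserving overlap and the bounds on marginal effects at every point of $\ST$.

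\begin{corollary} \label{cor:est}
Let
\[
\rho_S=\frac{HM}{n^{2/(K-1)}-1},\qquad \rho_D=\frac{HKM}{\log n}.
\]
There are $c,C>0$, depending only on $\lambda$, such that for $n\ge C$: if $\rho_S\ge C\max\{H,\sigma\}$, then $c\rho_S\le R_S\le C\rho_S$; and if $\rho_D\ge C\max\{H,\sigma\}$, then $c\rho_D\le R_D\le C\rho_D$.
\end{corollary}

When $\log n\le K$, both rates are of order $HKM/\log n$. Aggregation thus magnifies heterogeneity by a factor $KM$, and a larger sample reduces that factor only logarithmically.

\subsection{Can a Diagnostic Detect the Problem?}

A worst-case bound would matter less if the bad cases could be recognized. The next result starts from an arbitrary reference model and builds a look-alike in which all marginal effects are shifted. Write $\Lap_b$ for the distribution with density $\frac b2e^{-b|y|}$.

\begin{theorem} \label{thm:diag}
Let $p_0$ satisfy Assumption \ref{ass:ov} with a constant $\lambda_0\in[1,\lambda)$, and put $b=\frac12\log(\lambda/\lambda_0)$. Take any $m_0:\ST\to\mathbb R$, any $\theta,d_0\in\mathbb R$ and any $\epsilon\in(0,1]$. In the reference model, $S\sim p_0$ and $Y(s)=m_0(s)+\theta\xi+e$, where $\xi\sim\Lap_b$, $e$ has mean zero, and $S,\xi,e$ are independent.

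There is a prior on models with overlap constant $\lambda$ and $Y(s)=m(s)+e$, in all of which
\[
|\Delta_km(s)-\Delta_km_0(s)-\theta|\le\epsilon|\theta|\quad\text{for every congruent pair},
\]
such that the distribution of $(S_i,Y_i)_{i\le n}$, averaged over the prior, is within total variation distance
\[
4ne^{-c\epsilon K}+n\,p_0\big(|D-d_0|>c\epsilon K\big)
\]
of its distribution in the reference model. Here $c>0$ depends only on $\lambda_0$ and $\lambda$.
\end{theorem}

The bound is small whenever the total is concentrated, as it is for many independent sub-treatments.

\begin{excont}
Let the activities be independent fair coins, and let $m_0=-\tau D$. Aggregation is harmless in this model. Take $\lambda=1.01$, $\theta=2\tau$, $d_0=K/2$ and $\epsilon=0.01$. In each look-alike model, every marginal effect lies between $0.98\tau$ and $1.02\tau$. By Hoeffding's inequality, the distance in Theorem \ref{thm:diag} is at most $6ne^{-c'K}$ for some $c'>0$.

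Now take any estimator and any set of diagnostics. If, in the reference model, the diagnostics pass and the estimate is negative with probability $0.95$, then the same event has probability at least $0.95-6ne^{-c'K}$ in a model where every effect is positive.
\end{excont}

The diagnostics of \citet{CCCD} remain informative when they flag a problem. Theorem \ref{thm:diag} limits what can be concluded when they do not.

\section{Constructive Approaches} \label{sec:alt}

This section describes two responses: making the best use of the realized sample, and bringing in knowledge of the design. Both use sub-treatment data.

\subsection{Approach 1: Remove the Best Decreasing Fit of the Total} \label{sec:reg}

Let $\ell(s,t)=\sum_k(s_k-t_k)_+$ be the amount of treatment given up in moving from $s$ to $t$. With the convention $\infty\cdot0=0$, let $\hat g\in\mathbb R^n$ solve
\begin{equation} \label{eq:qp}
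\min_{g\in\mathbb R^n}\ \sum_{i=1}^n(D_i-g_i)^2\quad\text{subject to}\quad g_j-g_i\le h\,\ell(S_i,S_j)\ \text{ for all }i,j.
\end{equation}
Put $r_i=D_i-\hat g_i$ and $I=\sum_ir_i^2$. The program has $n$ variables, whatever the size of $\ST$, and does not involve the outcomes. For $h=\infty$, it is the least squares fit of $D$ by a non-increasing function of $S$, a standard isotonic regression \citep{RWD}.

Call a linear estimator $\sum_ia_iY_i$, with $a$ depending on $S_1,\dots,S_n$, \emph{weakly causal in the sample} if its conditional mean is an average of marginal effects with non-negative weights that sum to one and do not depend on $m$.

\begin{theorem} \label{thm:reg}
Parts (i) and (ii) are conditional on $S_1,\dots,S_n$ and do not require overlap.
\begin{itemize}
\item[(i)] On $\Hy_+\cup\Hy_-$, the sign of $\sum_ir_iY_i$ is wrong with probability at most $\sigma^2/(\tau^2I)$ if $I>0$. With $N(0,\sigma^2)$ errors, $\sigma>0$, and ties broken at random, its worst-case error probability is $\Phi(-\tau\sqrt I/\sigma)$, and no rule has a smaller one.
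\item[(ii)] Let $h=\infty$. A linear estimator that is weakly causal in the sample exists if and only if $I>0$. In that case $\hat\alpha=\sum_ir_iY_i/I$ is one, and it is the coefficient on $D$ in a regression of $Y$ on $D$ and indicators for the distinct values of $\hat g$. Under homoskedastic errors with variance $\sigma^2>0$, it is the unique such estimator of minimum variance, which is $\sigma^2/I$. If $D$ varies in the sample, the regression without indicators is weakly causal in the sample if and only if $\hat g$ is constant.
\item[(iii)] The rule in part (i) attains the upper bound in \eqref{eq:nS}.
\end{itemize}
\end{theorem}

Part (ii) gives both an exact check for negative weights in the usual regression and the least costly repair. There is no conflict with Theorem \ref{thm:diag}. When a sample cannot reveal the sign, $I$ is zero or small, and the reported variance shows it.

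\begin{excont}
Let the activities be homework, music and sports. Suppose half of the sample has $D=1$, with shares $0.8,0.1,0.1$ on $(1,0,0),(0,1,0),(0,0,1)$. The other half has $D=2$, with shares $0.1,0.1,0.8$ on $(1,1,0),(1,0,1),(0,1,1)$. \citet{CCCD} use these shares to show that incongruent comparisons can be unavoidable. Program \eqref{eq:qp} with $h=\infty$ gives $\hat g=1.2$ for children who do homework and $\hat g=1.8$ for the rest. Adding a homework indicator to the regression puts weight $1/4$ on each of four congruent comparisons. Since $I/n=0.16$ and the variance of $D$ is $0.25$, the standard error rises by $25\%$.
\end{excont}

\subsection{Approach 2: Use Knowledge of the Design}

\begin{proposition} \label{prop:known}
If $p$ is known and $h<\infty$, then $C\big(\sigma^2/\tau^2+(1+h)^2K^2M^2\big)$ observations suffice to learn the sign with probability $3/4$ on $\Hy_+\cup\Hy_-$, where $C$ depends only on $\lambda$.
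\end{proposition}

Knowing the assignment probabilities therefore replaces exponential dependence on $K$ by polynomial dependence. Knowing only that assignment is as good as random does not.

\section{Conclusion} \label{sec:conc}

Aggregation imposes a cost that no choice of estimator or weights removes. We have determined that cost in terms of the number of sub-treatments, their support and the heterogeneity of their effects, both with and without sub-treatment data. To escape it, a researcher needs further information, such as the design or an additive form for $m$ together with sub-treatment data.

Our bounds do not match in the constants $c$ and $C$, or in their dependence on $\sigma/\tau$. The lower bounds carry over to any model of selection on observables or difference-in-differences that contains ours as a special case. Sharp rates under those strategies, and under instrumental variables, remain open.

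\appendix

\section{Proofs of Results from Section \ref{sec:limits}}

Lipschitz constants refer to the $\ell_1$ norm, and distances between distributions are in total variation. A design has overlap $\lambda$ exactly when $\log p$ is $(\log\lambda)$-Lipschitz, and mixtures preserve this property. We write $\bar h=\min\{h,1\}$ and $Z_a=\sum_{u\in\mathbb Z}e^{-a|u|}=\coth(a/2)$. Unless stated otherwise, $c,C$ and their variants are positive, depend only on $\lambda$, and may change from line to line.

\subsection{Hidden Functions and the Proof of Theorem \ref{thm:diag}}

Fix $n$, $b>0$ and $\epsilon\in(0,1]$.

\begin{definition}[Hidden Pair]
A random pair $(p,G)$, consisting of a design and a function on $\ST$, is \emph{$\delta$-hidden behind $p_0$} if the following conditions hold.
\begin{itemize}
\item[(a)] Almost surely, $p$ has overlap $\lambda$ and $G$ is $\epsilon$-Lipschitz.
\item[(b)] If $S_1,\dots,S_n$ are drawn independently from $p$ given $(p,G)$, then the unconditional law of $(S_i,D_i-G(S_i))_{i\le n}$ is within $\delta$ of $(p_0\otimes\Lap_b)^{\otimes n}$.
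\end{itemize}
\end{definition}

\begin{lemma}[Reduction] \label{lem:red}
If $\epsilon=\bar h/3$ and a $\delta$-hidden pair exists with $\delta<1/4$, then $n_S>n$.
\end{lemma}

\begin{proof}
Use the design $p$ and $Y(s)=m_\pm(s)+e$, where $m_\pm=\pm\tau(D-G)/(1-\epsilon)$. The marginal effects of $m_+$ lie between $\tau$ and $\tau(1+\epsilon)/(1-\epsilon)\le(1+h)\tau$, so these models belong to $\Hy_\pm$. Since $\Lap_b$ is symmetric, the two averaged laws of the data are within $\delta$ of one common law. The two averaged error probabilities of any rule therefore sum to at least $1-2\delta>1/2$.
\end{proof}

\begin{lemma}[Hidden Groups] \label{lem:code}
Let $p_0$ have overlap $\lambda e^{-2b}$, and let $w\ge1$, $d_0\in\mathbb R$ and $\kappa(t)=(1+t)e^{-t}$. Suppose $V>0$ satisfies
\begin{equation} \label{eq:V}
\sum_{s,s'}p_0(s)p_0(s')\prod_{k=1}^K\kappa\Big(\frac{b|s_k-s_k'|}{2w}\Big)\le e^{-V},
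\end{equation}
and put $J=\epsilon wV/(16b)$. Then there is a pair that is $\delta$-hidden behind $p_0$ with
\[
\delta=3ne^{-V/12}+ne^{-bJ}+n\,p_0(|D-d_0|>J).
\]
\end{lemma}

\begin{proof}
\emph{The design.} Let $N=\lceil e^{V/6}\rceil$. Independently for $j\le N$, draw $T_j\sim p_0$. Let $X_j\in\mathbb R^K$ be $T_j$ plus independent $\Lap_{b/w}$ noise in each coordinate, and let $L_j=D(T_j)+\xi_j$ with independent $\xi_j\sim\Lap_b$. The conditional law of $T_j$ given $(X_j,L_j)$ is
\[
Q_j(s)\propto p_0(s)\exp\big(-b\|X_j-s\|_1/w-b|L_j-D(s)|\big).
\]
It has overlap $\lambda$, and hence so does $p=N^{-1}\sum_jQ_j$.

\emph{The function.} Let $f(z\mid s)$ be the density of $X_j$ given $T_j=s$, let $f(z)$ be its marginal density, and put $\psi(s,z)=\log[f(z\mid s)/f(z)]$. This function is $(b/w)$-Lipschitz in $s$. Define
\[
B_j=\{s:\ \psi(s,X_j)\ge V/2,\ \ \psi(s,X_l)\le V/4\text{ for all }l\ne j\}.
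\]
If $s\in B_j$ and $t\in B_l$ with $j\neq l$, then $\psi(s,X_j)-\psi(t,X_j)\ge V/4$, so $\|s-t\|_1\ge wV/(4b)=4J/\epsilon$.

For each $j$ with $|L_j-d_0|\le2J$, set $G=L_j$ on $B_j$. These values differ by at most $4J$, so $G$ is $\epsilon$-Lipschitz on the union $B$ of these sets. Extend it by $G(s)=\min_{t\in B}\{G(t)+\epsilon\|s-t\|_1\}$, or take $G=0$ if $B$ is empty.

\emph{Each draw is usually in its own set.} Direct integration shows that $\int\sqrt{f(z\mid s)f(z\mid s')}\,dz$ equals the product in \eqref{eq:V}. By the Cauchy--Schwarz inequality,
\[
\E e^{-\psi(T_j,X_j)/2}=\int\sqrt{f(z)}\sum_sp_0(s)\sqrt{f(z\mid s)}\,dz
\le\Big(\int\Big[\sum_sp_0(s)\sqrt{f(z\mid s)}\Big]^2dz\Big)^{1/2}\le e^{-V/2}.
\]
Markov's inequality gives $\Pr(\psi(T_j,X_j)<V/2)\le e^{-V/4}$. For $l\ne j$, independence gives $\E e^{\psi(T_j,X_l)}=1$, so $\Pr(\psi(T_j,X_l)>V/4)\le e^{-V/4}$. Hence $\Pr(T_j\notin B_j)\le Ne^{-V/4}\le2e^{-V/12}$.

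\emph{The sample.} Generate $S_i$ by drawing a uniform label $j_i$ and then sampling from $Q_{j_i}$. Some label repeats with probability at most $n^2e^{-V/6}/2$. Given distinct labels, the joint law of $(S_i)_i$ and $(X_j,L_j)_j$ is that of $(T_{j_i})_i$ and $(X_j,L_j)_j$. So we may take $S_i=T_{j_i}$. The pairs $(S_i,-\xi_{j_i})$ are then independent with law $p_0\otimes\Lap_b$. Moreover, $D_i-G(S_i)=-\xi_{j_i}$ whenever $S_i\in B_{j_i}$, $|D_i-d_0|\le J$ and $|\xi_{j_i}|\le J$.

With $y=ne^{-V/12}$, the distance is therefore at most $y^2/2+2y+ne^{-bJ}+n\,p_0(|D-d_0|>J)$. If $y\le1$, then $y^2/2+2y\le3y$. If $y>1$, the claim is trivial.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:diag}}]
Take $w=1$ and fix $s'$. Under $p_0$, given the other coordinates, the $k$th coordinate differs from $s'_k$ with probability at least $1/(1+\lambda_0)$. The same is then true given only the first $k-1$ coordinates. Since $\kappa$ is decreasing and at most one, successive conditioning gives \eqref{eq:V} with $V=c_0K$, where
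\[
e^{-c_0}=1-\frac{1-\kappa(b/2)}{1+\lambda_0}.
\]
Take $(p,G)$ from Lemma \ref{lem:code} and let $m=m_0+\theta(D-G)$. The bound on marginal effects holds because $G$ is $\epsilon$-Lipschitz. The bound on the distance holds with $c=(c_0/16)\min\{1,1/b\}$.
\end{proof}

\subsection{Lower Bounds in Theorem \ref{thm:main}}

Reducing $\lambda$ shrinks the set of models, so assume $\log\lambda\le1$. Put $b=(\log\lambda)/5$ and $\epsilon=\bar h/3$, so that $\epsilon M=x/3$.

Let $d_0$ be a value of $D$ attained by the largest number of points of $\ST$. That number is at least $(M+1)^K/(KM+1)\ge(M+1)^{K-1}/K$. Define $\pi(s)\propto e^{-b|D(s)-d_0|}$. Its normalizing constant lies between that number and $Z_b$ times that number. Summing over levels, and in the last case over $s_K$, gives
\begin{equation} \label{eq:pi}
\pi(D=d_0)\ge\frac1{Z_b},\qquad \pi(|D-d_0|>J)\le2Z_be^{-bJ},\qquad \sum_{s_K}\pi(s)\le\frac{KZ_b}{(M+1)^{K-1}}.
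\end{equation}

\begin{lemma}[Small $x$] \label{lem:small}
$n_S\ge c\exp(c\min\{x,1\}K)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:code} with $p_0=\pi$ and $w=M$. A uniform draw from $\{0,\dots,M\}$ is at least $M/4$ away from any fixed point of that set with probability at least $1/4$. Bound the $K$th factor in \eqref{eq:V} by one and use the last part of \eqref{eq:pi}. The left side of \eqref{eq:V} is then at most
\[
KZ_b\Big(1-\frac{1-\kappa(b/8)}4\Big)^{K-1}.
\]
So we may take $V=c_0K$ once $K\ge K_0$, where $c_0$ and $K_0$ depend only on $\lambda$. Since $bJ=xV/48$, \eqref{eq:pi} gives $\delta\le Cn\exp(-c\min\{x,1\}K)$, and Lemma \ref{lem:red} applies. For $K<K_0$, the claim follows from $n_S\ge1$ by reducing $c$.
\end{proof}

For large $x$, we replace the separated groups by a random Lipschitz function whose values at the sample points are nearly independent.

\begin{lemma}[A Random Lipschitz Function] \label{lem:field}
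For $\gamma\in(0,1]$, there are a random $2\gamma$-Lipschitz function $F$ on $\ST$ and a function $\varrho:\mathbb Z\to[0,1]$ with $\sum_u\varrho(u)\le10/\gamma$ that have the following property. For any $s^1,\dots,s^n\in\ST$, the law of $(F(s^i))_{i\le n}$ is within
\[
4\sum_{i\ne j}\prod_{k=1}^K\varrho(s^i_k-s^j_k)
\]
of the law of $n$ independent standard logistic variables.
\end{lemma}

\begin{proof}
Let $\phi_1(u)=e^{-\gamma|u|}/Z_\gamma$ and $\phi(z)=\prod_k\phi_1(z_k)$ for $z\in\mathbb Z^K$. Let $(E_z)_{z\in\mathbb Z^K}$ be independent standard exponentials, and set
\[
W(s)=\inf_{z}\frac{E_z}{\phi(z-s)}.
\]
Then $W(s)$ is standard exponential, and the infimum is attained at $z$ with probability $\phi(z-s)$. Also, $\log W$ is $\gamma$-Lipschitz. Put $\varrho(u)=\sum_v\sqrt{\phi_1(v)\phi_1(v-u)}$. Then $\varrho\le1$ and
\[
\sum_u\varrho(u)=Z_{\gamma/2}^2/Z_\gamma\le2Z_{\gamma/2}\le10/\gamma.
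\]

Partition $\mathbb Z^K$ into sets $A_1,\dots,A_n$ by assigning $z$ to an index $i$ that maximizes $\phi(z-s^i)$. Define $\tilde W_i$ like $W(s^i)$, but replace each $E_z$ with $z\notin A_i$ by a fresh copy used for that $i$ alone. The $\tilde W_i$ are independent standard exponentials. Further, $\tilde W_i=W(s^i)$ if both infima are attained in $A_i$. Each fails to be attained there with probability
\[
\sum_{z\notin A_i}\phi(z-s^i)\le\sum_{j\ne i}\sum_z\sqrt{\phi(z-s^i)\phi(z-s^j)}=\sum_{j\ne i}\prod_k\varrho(s^i_k-s^j_k).
\]
Now take $F=\log W-\log W'$, with $W'$ an independent copy of $W$. The log ratio of two independent standard exponentials is standard logistic, so a union bound completes the proof.
\end{proof}

\begin{lemma}[Large $x$] \label{lem:large}
$n_S\ge c\,(cx)^{(K-1)/2}$.
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{lem:field} with $\gamma=b\epsilon/2$. Then $G=d_0+F/b$ is $\epsilon$-Lipschitz. A standard logistic variable divided by $b$ has density
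\[
\nu(y)=\frac{be^{-b|y|}}{(1+e^{-b|y|})^2}\ge\frac b4e^{-b|y|},
\]
and $\log\nu$ is $b$-Lipschitz. Write $u(s)=D(s)-d_0$, and define
\[
a(u,y)=\frac{b\,e^{-b|u|-b|u-y|}}{4\nu(y)},\qquad p(s)\propto\pi(s)\,a\big(u(s),F(s)/b\big).
\]
The triangle inequality gives $a\le1$. The Lipschitz constant of $\log p$ is at most $b+b+b(1+\epsilon)+b\epsilon\le5b$, so $p$ has overlap $\lambda$.

We sample from $p$ by rejection. Draw proposals $T_1,T_2,\dots$ independently from $\pi$, give $T_i$ the mark $y_i=F(T_i)/b$, and accept it with probability $a(u(T_i),y_i)$. Given $F$, the accepted proposals are independent draws from $p$, and $D(T_i)-G(T_i)=u(T_i)-y_i$.

Compare this with an ideal experiment in which the marks are independent draws from $\nu$, independent of the proposals. There an accepted pair $(s,y)$ has density proportional to
\[
\pi(s)\,e^{-b|u(s)|}\,e^{-b|u(s)-y|}.
\]
So $u(s)-y$ has law $\Lap_b$ and is independent of $s$, whose law is $p_0\propto\pi e^{-b|u|}$. By \eqref{eq:pi}, the acceptance probability is $\frac12\sum_s\pi(s)e^{-b|u(s)|}\ge1/(2Z_b)$. By Markov's inequality, the first $n'=\lceil20Z_bn\rceil$ proposals of the ideal experiment yield $n$ acceptances with probability at least $9/10$.

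Use the same proposals in both experiments. By Lemma \ref{lem:field} and the last part of \eqref{eq:pi}, the first $n'$ marks can be coupled so that they all agree except with probability
\[
4n'^2KZ_b\Big(\frac{10}{\gamma(M+1)}\Big)^{K-1}\le4n'^2\Big(\frac{120Z_b}{bx}\Big)^{K-1}.
\]
Here we used $\gamma M=bx/6$ and $KZ_b\le(2Z_b)^{K-1}$. This probability is below $1/10$ when $n<c(cx)^{(K-1)/2}$. Using the same acceptance variables in both experiments then shows that $(p,G)$ is $(1/5)$-hidden behind $p_0$, and Lemma \ref{lem:red} applies.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound in \eqref{eq:nS}}]
Let $c_1\le1$ be the constant in Lemma \ref{lem:large}. If $x\ge2/c_1$, then $c_1x\ge1+c_1x/2$, and that lemma gives the claim. Otherwise $\min\{x,1\}\ge c_1x/2$, and the claim follows from Lemma \ref{lem:small} and $e^y\ge1+y$.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound in \eqref{eq:nD}}]
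Choose $M_0\ge4$ such that $4\log(M+1)/M\le b$ for all $M\ge M_0$. If $M<M_0$, then $x<M_0$, and the claim follows from $n_D\ge n_S$ and Lemma \ref{lem:small}. Assume $M\ge M_0$.

\emph{Outcomes.} Split the coordinates into two blocks of sizes $K_1=\lfloor K/2\rfloor$ and $K_2=K-K_1$, both at least $K/3$. Let $A_j$ be the sum over block $j$, let $U_j=A_j-\lfloor K_jM/2\rfloor$, and let $t=\lceil1/\bar h\rceil\le2/\bar h$. Put
\[
W=U_1+U_2,\qquad \zeta=W+U_1/t,\qquad m_\pm=\pm\tau\zeta.
\]
The marginal effects of $m_+$ are $\tau$ and $\tau(1+1/t)$, as $\Hy_+$ requires. Also, $D$ equals $W$ plus a constant.

\emph{An ideal law.} Let $\mu$ be the law of $(U_1,U_2)$ on $\mathbb Z^2$ proportional to $e^{-b|W|-b|\zeta|}$. The map $(U_1,U_2)\mapsto(W,t\zeta)$ is a bijection of $\mathbb Z^2$. Under $\mu$, therefore, $W$ and $\zeta$ are independent and $\zeta$ is symmetric, so $(D,Y)$ has the same law under both signs.

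Let $J=KM/(72t)\ge xK/144$ and $\mathcal E=\{|W|\le J,\ |\zeta|\le J\}$. Geometric tails give $\mu(\mathcal E^c)\le4e^{-bJ}$. On $\mathcal E$, we have $|U_j|\le3tJ\le K_jM/8$. Hence $A_j$ lies in the middle range $\mathcal I_j=\mathbb Z\cap[K_jM/4,\,3K_jM/4]$.

\emph{The design.} Let $N_j(a)$ count the points of $\{0,\dots,M\}^{K_j}$ with sum $a$. This sequence is symmetric. It is also log-concave, because convolution preserves log-concavity of non-negative sequences without internal zeros \citep{Stanley}. Since $N_j(0)=N_j(K_jM)=1$ and $N_j\le(M+1)^{K_j}$, concavity bounds the absolute increments of $\log N_j$ within $\mathcal I_j$ by $4\log(M+1)/M\le b$.

Let $\tilde N_j(a)$ be the value of $N_j$ at the point of $\mathcal I_j$ nearest to $a$. Then $\log\tilde N_j$ is $b$-Lipschitz, and $N_j\le\tilde N_j$ with equality on $\mathcal I_j$. Define
\[
p(s)\propto\frac{e^{-b|W|-b|\zeta|}}{\tilde N_1(A_1)\,\tilde N_2(A_2)}.
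\]
Its logarithm is $4b$-Lipschitz, so it has overlap $\lambda$. The law of $(U_1,U_2)$ under $p$ is $\mu$ reweighted by a function with values in $[0,1]$ that equals one on $\mathcal E$. It is therefore at least $\mu$ at each point of $\mathcal E$, and so within $4e^{-bJ}$ of $\mu$.

The laws of $(D_i,Y_i)_{i\le n}$ under the two signs are thus within $8ne^{-bJ}$ of each other. This gives $n_D\ge e^{bxK/144}/16$.
\end{proof}

\subsection{Upper Bounds in Theorem \ref{thm:main}}

Call an ordered pair $(s,t)$ \emph{informative} if $D(t)-D(s)\ge1+h\,\ell(s,t)$. A shortest path from $s$ to $t$ has $\ell(s,t)$ downward steps and $D(t)-D(s)+\ell(s,t)$ upward steps. For an informative pair, it follows that $m(t)-m(s)\ge\tau$ under $\Hy_+$ and $m(t)-m(s)\le-\tau$ under $\Hy_-$. Put $\Lambda=\lambda(1+\lambda)$.

\begin{lemma}[Finding a Pair] \label{lem:pair}
Let $v\in\ST$ with $q=D(v)\ge1$. Partition $\ST$ into at most $N$ cells so that $s$ and $s+v$ share a cell whenever both are in $\ST$. With probability at least $1/5$, a sample of size $\lceil20\sqrt N\Lambda^q\rceil$ contains two vectors $s,t$ in one cell with $D(t)-D(s)\ge q$.
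\end{lemma}

\begin{proof}
Let $E_v=\{s\in\ST:s+v\in\ST\}$. If $v+1_k\in\ST$, subtracting $1_k$ maps $E_v\setminus E_{v+1_k}$ injectively into $E_{v+1_k}$. Overlap gives $p(E_v)\le(1+\lambda)p(E_{v+1_k})$, and induction gives $p(E_v)\ge(1+\lambda)^{-q}$.

For each cell $T$ that meets $E_v$, let $d_T$ be a median of $D$ on $T\cap E_v$ under $p$, and define
\[
A_T=\{s\in T\cap E_v:D(s)\le d_T\},\qquad B_T=\{s+v:s\in T\cap E_v,\ D(s)\ge d_T\}.
\]
These are disjoint subsets of $T$, and any $s\in A_T$ and $t\in B_T$ form a pair as required. Both sets have probability at least $u_T=\frac12\lambda^{-q}p(T\cap E_v)$, and $\sum_Tu_T\ge\frac12\Lambda^{-q}$.

Draw a Poisson number of observations with mean $\eta=2\sqrt N\Lambda^q$. Counts in disjoint sets are independent, so the probability that no cell has both of its sets hit is at most
\[
\exp\Big(-\sum_T(1-e^{-\eta u_T})^2\Big)\le\exp\Big(-(1-e^{-1})^2\sum_T\min\{\eta u_T,1\}^2\Big)\le e^{-(1-e^{-1})^2}<0.7.
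\]
The second inequality holds because either some $\eta u_T\ge1$, or the sum is at least $(\sum_T\eta u_T)^2/N\ge1$. The Poisson number exceeds $10\eta$ with probability at most $0.1$, which proves the claim.
\end{proof}

\begin{lemma}[Informative Pairs] \label{lem:inf}
Each of the following holds with probability at least $1/5$, for a suitable sample size $n_0$.
\begin{itemize}
\item[(a)] With $n_0\le Ce^{CxK}$, the sample contains a pair that can be recognized as informative from its totals alone.
\item[(b)] With $n_0\le C(1+Cx)^{(K-1)/2}$, the sample contains an informative pair.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lem:pair} with one cell and $q=\min\{\lceil xK\rceil+1,KM\}\le xK+2$. Any pair with $D(t)-D(s)\ge q$ is informative. Indeed, if $q=KM$, then $s=0$ and $\ell(s,t)=0$. Otherwise $h<1$ and $h\,\ell(s,t)\le hKM=xK\le q-1$.

For (b) with $x\le1/2$, use (a) and note that $e^{CxK}\le(e^{4Cx})^{(K-1)/2}\le(1+C'x)^{(K-1)/2}$.

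For $x>1/2$, let $w=1+\lfloor1/(2h)\rfloor$ and $v=(1,\dots,1)$. Define cells by the values of $\lfloor(s_k-s_K)/w\rfloor$ for $k<K$. They are preserved by adding $v$. Since $1/w\le2\bar h$, there are at most $(2+2M/w)^{K-1}\le(8x)^{K-1}$ of them. Lemma \ref{lem:pair} gives a pair in one cell with $D(t)-D(s)\ge K$, using
\[
n_0\le21(8x)^{(K-1)/2}\Lambda^K\le21(8\Lambda^4x)^{(K-1)/2}.
\]
Let $z=t-s$, and let $\bar z\ge1$ be the average of its coordinates. Sharing a cell implies $|z_k-z_K|\le w-1$ for all $k$, and hence $|z_k-\bar z|\le2(w-1)$. Thus
\[
\ell(s,t)\le\sum_k(\bar z-z_k)_+=\tfrac12\sum_k|z_k-\bar z|\le K(w-1).
\]
So $h\,\ell(s,t)\le K/2$, and $D(t)-D(s)-h\,\ell(s,t)\ge K/2\ge1$.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bounds in \eqref{eq:nS} and \eqref{eq:nD}}]
Split the sample into $L=\lceil80(1+\sigma^2/\tau^2)\rceil$ batches of size $n_0$. In each batch, select one pair as in Lemma \ref{lem:inf} if there is one, without looking at outcomes. Let $T$ be the number of pairs selected. It is binomial with success probability at least $1/5$, so Chebyshev's inequality gives
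\begin{equation} \label{eq:T}
\Pr(T<L/10)\le20/L.
\end{equation}
Report the sign of the sum of the outcome differences within the selected pairs. Given all the $S_i$, this sum has variance at most $2T\sigma^2$, and its mean has the correct sign and magnitude at least $T\tau$. The error probability is at most $20/L+20\sigma^2/(\tau^2L)\le1/4$.
\end{proof}

\subsection{Estimation Error}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:est}}]
Write $\varphi(n)=n^{2/(K-1)}-1$. For $1\le A\le n$,
\begin{equation} \label{eq:phi}
\varphi(An)=A^{2/(K-1)}\varphi(n)+\varphi(A)\le(A^2+1)\varphi(n).
\end{equation}

\emph{Lower bound.} Take $\tau\ge H$ and $h=H/\tau$, so that $x=HM/\tau$. All models in $\Hy_\pm$ have $\overline\tau-\underline\tau\le H$. If $R_S<\tau$, the sign of some estimator is correct with probability at least $3/4$ on these models, so $n\ge n_S$. By \eqref{eq:nS} and \eqref{eq:phi}, this forces $x\le C_1\varphi(n)$, that is, $\tau\ge\rho_S/C_1$. The value $\tau=\rho_S/(2C_1)$ is at least $H$ by assumption and violates this inequality. Hence $R_S\ge\rho_S/(2C_1)$.

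\emph{Upper bound.} Let $x=c_1\varphi(n)$ and $h=x/M=c_1H/\rho_S\le1$. By \eqref{eq:phi}, applied with $n/A$ in place of $n$, we can choose $c_1$ so that the sample contains $160$ batches of the size given in Lemma \ref{lem:inf}(b). Select informative pairs as before. Average, over the selected pairs, the ratio of the outcome difference to $D(t)-D(s)$.

Counting upward and downward steps shows that $(m(t)-m(s))/(D(t)-D(s))$ is within $H\ell(s,t)/(D(t)-D(s))\le H/h$ of $[\underline\tau,\overline\tau]$. By \eqref{eq:T}, $T\ge16$ with probability at least $7/8$. On that event the average has conditional variance at most $\sigma^2/8$. With probability at least $3/4$, the error is therefore at most $H/h+\sigma\le C\rho_S$.

For $R_D$, repeat both arguments using \eqref{eq:nD} and Lemma \ref{lem:inf}(a), with $(\log n)/K$ in place of $\varphi(n)$.
\end{proof}

\section{Proofs of Results from Section \ref{sec:alt}}

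\begin{proof}[\textbf{Proof of Theorem \ref{thm:reg}}]
We use inner products in $\mathbb R^n$ and identify a function on $\ST$ with its values at the sample points. Let $\mathcal G_h$ be the set of functions with $-h\le\Delta_kg\le0$ on all congruent pairs. Each of them satisfies the constraints in \eqref{eq:qp}. Conversely, a feasible vector extends to a member of $\mathcal G_h$ by $g(s)=\min_i\{g_i+h\,\ell(S_i,s)\}$; when $h=\infty$, use a sufficiently large finite value in this formula. Since $\hat g$ is a projection on a closed convex set,
\begin{equation} \label{eq:proj}
\langle r,g-\hat g\rangle\le0\quad\text{for all }g\in\mathcal G_h.
\end{equation}

\emph{Part (i).} Under $\Hy_\pm$, we have $m=\pm\tau(D-g)$ for some $g\in\mathcal G_h$. By \eqref{eq:proj}, $\langle r,D-g\rangle\ge I$. So $\langle r,Y\rangle$ has variance at most $\sigma^2I$ and a mean of the correct sign and of magnitude at least $\tau I$. This gives both upper bounds. The two models $m=\pm\tau(D-\hat g)$ have mean vectors $\pm\tau r$. With normal errors, the likelihood ratio test between them has average error probability $\Phi(-\tau\sqrt I/\sigma)$, and no rule does better.

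\emph{Part (ii).} By Farkas' lemma, the functional $m\mapsto\langle a,m\rangle$ is a non-negative combination of marginal effects if and only if it is non-negative on all non-decreasing $m$. Taking $m=D$ shows that the weights sum to $\langle a,D\rangle$. So $a$ is weakly causal in the sample exactly when
\begin{equation} \label{eq:wc}
\langle a,D\rangle=1\quad\text{and}\quad\langle a,g\rangle\le0\ \text{ for all }g\in\mathcal G_\infty.
\end{equation}
As $\mathcal G_\infty$ is a cone, \eqref{eq:proj} gives $\langle r,\hat g\rangle=0$ and $\langle r,g\rangle\le0$ for all $g\in\mathcal G_\infty$. Hence $\langle r,D\rangle=I$, and $r/I$ satisfies \eqref{eq:wc} when $I>0$.

Any $a$ that satisfies \eqref{eq:wc} has $\langle a,r\rangle=1-\langle a,\hat g\rangle\ge1$. This forces $I>0$. By the Cauchy--Schwarz inequality it also forces $\|a\|^2\ge1/I$, with equality only for $a=r/I$.

Adding a small constant of either sign to $\hat g$ on one of its level sets preserves feasibility. So $r$ sums to zero on each level set, and $\hat g$ is the mean of $D$ on that set. The Frisch--Waugh theorem now identifies $\hat\alpha$ as the fixed effects coefficient.

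Finally, the regression without indicators has $a\propto D-\bar D$, where $\bar D$ is the sample mean. It satisfies \eqref{eq:wc} if and only if $\langle D-\bar D,g\rangle\le0$ for all $g\in\mathcal G_\infty$. This is exactly the condition for the constant $\bar D$ to be the projection of $D$.

\emph{Part (iii).} If $(S_i,S_j)$ is informative, the constraints in \eqref{eq:qp} give $r_j-r_i\ge1$, so $r_i^2+r_j^2\ge1/2$. With the batches used for the upper bound in \eqref{eq:nS}, it follows that $I\ge T/2$. Part (i) and \eqref{eq:T} bound the error probability by $20/L+20\sigma^2/(\tau^2L)\le1/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:known}}]
Define
\[
\chi(s)=\mathbf 1\{s_1>0\}\frac{p(s-1_1)}{p(s)}-\mathbf 1\{s_1<M\},
\]
so that $|\chi|\le\lambda$. Shifting the index of summation gives $\E[\chi(S)f(S)]=\sum_{s:s_1<M}p(s)\Delta_1f(s)$ for every $f$. In particular $\E[\chi(S)]=0$. Overlap gives $p(s_1<M)\ge1/(1+\lambda)$.

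For two independent units $i$ and $j$, the variable $\chi(S_i)(Y_i-Y_j)$ therefore has a mean of the correct sign and of magnitude at least $\tau/(1+\lambda)$. Its second moment is at most $\lambda^2\big(2\sigma^2+(1+h)^2\tau^2K^2M^2\big)$. Average it over disjoint pairs of units and apply Chebyshev's inequality.
\end{proof}

\end{document}
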